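\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On the analytic self-maps of Cantor sets in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every Cantor set in $\C$ is mapped onto itself by at most countably many entire functions. For maps holomorphic on a connected neighborhood, we prove countability unless the set contains the vertices of closed polygons that turn arbitrarily slowly. This extends Hochman's theorem for the line. We also construct a Cantor set with a continuum of conformal self-maps defined on one disc. These results answer two questions of Hochman.
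\end{abstract}

\section{Introduction}

By a Cantor set we mean a homeomorphic copy of $\{0,1\}^{\mathbb N}$. For Cantor sets $X,Y\subseteq\C$, let
\[
\End^{\omega}(X,Y)=\left\{ f:X\to Y\;\left|\begin{array}{c}
f(X)=Y\text{ and }f\text{ extends holomorphically}\\
\text{to a connected open set containing }X
\end{array}\right.\right\}
\]
and put $\End^\omega(X)=\End^\omega(X,X)$. Hochman \cite{Ho} proved that when $X,Y\subseteq\R$, only countably many real-analytic maps of an interval carry $X$ onto $Y$. He asked whether the same holds for Cantor sets in $\C$, and for non-degenerate Cantor sets in $\R^d$ \cite[Problems 3.5 and 3.4]{Ho}.

Our first result isolates the property of the line that is responsible for his theorem. An \emph{$\eps$-loop} is a periodic sequence $(x_j)_{j\in\mathbb Z}$ in $\C$ such that $x_j\neq x_{j-1}$ and
\[
|(x_{j+1}-x_j)-(x_j-x_{j-1})|\leq\eps\,|x_j-x_{j-1}|\qquad\text{for all }j.
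\]
A point of $X$ is \emph{loop-free} if, for some $\eps>0$, it has a neighborhood in $X$ containing no $\eps$-loop.

\begin{thm}\label{thm:loops}
Let $X,Y\subseteq\C$ be Cantor sets. If the loop-free points are dense in $X$, or in $Y$, then $\End^\omega(X,Y)$ is at most countable.
\end{thm}

Hochman's theorem is the case of a single straight line in the following corollary.

\begin{cor}
If $X$ or $Y$ is covered by countably many rotated Lipschitz graphs, then $\End^\omega(X,Y)$ is at most countable.
\end{cor}

\begin{proof}
The chords $s$ of a Lipschitz graph over $\R$ satisfy $|\re s|\geq\kappa|s|$ for some $\kappa>0$. Looking at a vertex with maximal real part, we see that the graph contains no $\eps$-loop with $\eps<\kappa$. By Baire's theorem, the loop-free points are dense.
\end{proof}

For entire self-maps, no geometric hypothesis is needed.

\begin{thm}\label{thm:entire}
For every Cantor set $X\subseteq\C$, there are at most countably many entire functions $f$ with $f(X)=X$.
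\end{thm}

The hypothesis on loops cannot be dropped from Theorem \ref{thm:loops}, and the plane cannot be replaced by a disc in Theorem \ref{thm:entire}.

\begin{thm}\label{thm:example}
There is a Cantor set $X\subseteq\{|z|<1\}$ of upper box dimension zero that is mapped onto itself by $2^{\aleph_0}$ univalent functions on $\{|z|<2\}$. In particular, $\End^\omega(X)$ is uncountable.
\end{thm}

Thus Hochman's complex problem has a positive answer for entire self-maps and a negative one in general. The answer in $\R^d$ is also negative.

\begin{cor}\label{cor:Rd}
For every $d\geq2$ there is a Cantor set $Z\subseteq\R^d$ with $2^{\aleph_0}$ self-homeomorphisms that extend real-analytically to a convex neighborhood of $Z$, and such that no non-empty open subset of $Z$ lies in a $C^1$ submanifold of dimension less than $d$.
\end{cor}

Apart from \cite{Ho}, the closest countability results that we know of assume some sparseness or self-similarity. Funar and Neretin \cite{FN} treat diffeomorphisms of sparse Cantor sets. Levin proved finiteness theorems for the local holomorphic symmetries of Julia sets \cite{Le1}, and more generally of compact sets in which attracting fixed points of symmetries are dense \cite{Le2}. The attracting case of Lemma \ref{lem:fixed} below is essentially his. The sets considered here need not have any such fixed points, and in fact that lemma shows that the difficult ones do not.

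Several other ideas are borrowed. The initial use of Baire's theorem follows \cite{Ho}. Producing near-translations by conjugating with iterates of a hyperbolic or parabolic germ goes back to Nakai \cite{Na} and Loray and Rebelo \cite{LR}. Commutators of maps close to the identity were exploited by Ghys \cite{Gh}, and the end of our commutator argument imitates the proof of H\"older's theorem on Archimedean groups. Theorem \ref{thm:example} is related to P\'erez-Marco's germs with uncountable centralizers \cite{PM}, and to the infinite torsion groups of germs in \cite{Bi} and \cite[Section 7]{Ri}. Our construction is explicit and does not use those results.

\section{Proofs}

We first show that uncountably many maps give rise to local symmetries of $X$ tending to the identity. Their orbits yield loops. We then prove that such symmetries almost commute, which for entire maps is incompatible with the growth of a non-affine function. The example comes last.

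Discs are open, $B(z,r)$ is the disc with center $z$ and radius $r$, and products and powers of symmetries denote compositions.

\subsubsection*{Reduction to symmetries close to the identity}

Let $f$ be holomorphic on a domain $\Omega\supseteq X$, with $f(X)=Y$. A disc $D\subseteq\Omega$ is \emph{good for $f$} if it meets $X$, $f$ is univalent on $D$, and $f(X\cap D)=Y\cap f(D)$. Any subdisc of a good disc that meets $X$ is again good.

\begin{lem}\label{lem:baire}
The union of the sets $f(X\cap D)$, over all good discs $D$, is dense in $Y$.
\end{lem}

\begin{proof}
Since $f$ is non-constant, it has finitely many critical points in $X$. Cover the rest of $X$ by countably many closed discs $\Delta_i$, each having a neighborhood on which $f$ is univalent. The compact sets $f(X\cap\Delta_i)$ cover all but finitely many points of $Y$. By Baire's theorem, their interiors in $Y$ have dense union. If $x\in X\cap\Delta_i$ and $f(x)$ is interior to $f(X\cap\Delta_i)$, then every small enough disc about $x$ is good.
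\end{proof}

A \textbf{symmetry} of $X$ is a univalent map $g$ on an open set, such that $g(z)\in X$ if and only if $z\in X$. Inverses and compositions of symmetries are symmetries where defined. A disc $D$ is \textbf{flexible} if it meets $X$ and there are symmetries $h_n\neq\id$ on $D$ converging uniformly to the identity.

\begin{lem}\label{lem:flexible}
If $\End^\omega(X,Y)$ is uncountable, then both $X$ and $Y$ have flexible discs.
\end{lem}

\begin{proof}
Every domain containing $X$ contains a connected finite union of rational discs that covers $X$. Hence uncountably many of the maps are holomorphic on the same domain $\Omega$ and share a good rational disc $D_0$. The space of holomorphic functions on $\Omega$ is separable and metrizable, so among these maps there are $f$ and $f_n\neq f$ with $f_n\to f$ locally uniformly. Any disc $D\Subset D_0$ meeting $X$ is flexible, as witnessed by $h_n=(f|_{D_0})^{-1}\circ f_n$. Conjugating by $f$ gives a flexible disc for $Y$.
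\end{proof}

\subsubsection*{Fixed points in a flexible disc}

Total disconnectedness prevents a symmetry from being close to a small translation.

\begin{lem}\label{lem:translation}
For $x\in X$ and $r>0$ there is a $\delta>0$ with the following property. If $0<|t|<\delta$, then no symmetry $g$ on $B(x,r)$ satisfies $|g(z)-z-t|\leq|t|/2$ throughout $B(x,r)$.
\end{lem}

\begin{proof}
Let $X'\subseteq B(x,r)$ be a non-empty clopen proper subset of $X$, and put $\delta=\frac12\dist(X',X\setminus X')$. Such a $g$ would map $X'$ into itself while increasing $\re(z/t)$ by at least $1/2$. This is impossible, since $X'$ is bounded.
\end{proof}

\begin{lem}\label{lem:fixed}
Let $D$ be flexible, and let $g$ be a symmetry fixing $p\in X\cap D$. Then $|g'(p)|=1$, and if $g'(p)=1$ then $g=\id$ near $p$.
\end{lem}

\begin{proof}
Write $h_n=\id+u_n$ for the symmetries witnessing flexibility. Shrink $D$ about $p$ so that $\eps_n=\sup_D(|u_n|+|u_n'|)\to0$.

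Suppose the lemma fails. After possibly inverting $g$, there is a domain $P\subseteq D\setminus\{p\}$ meeting $X$ such that $g(P)\subseteq P$ and $g^k\to p$ on $P$. If $|g'(p)|\neq1$, take a punctured disc. In the parabolic case take a petal: by the Leau--Fatou flower theorem \cite[\S10]{Mi}, the attracting and repelling petals cover a punctured neighborhood of $p$, and $p$ is not isolated in $X$.

Fix $x\in X\cap P$, and put $x_k=g^k(x)$ and $d_k=(g^k)'(x)$. By Koebe's distortion theorem, $|d_k|$ and $|x_{k+1}-x_k|$ are comparable uniformly in $k$. By the same theorem, if $r$ is small then $|(g^k)'/d_k-1|\leq1/100$ on $B=B(x,2r)$ for all $k$. Put $t_{n,k}=u_n(x_k)/d_k$, and consider the condition
\begin{equation}\label{eq:const}
|u_n-u_n(x_k)|\leq\tfrac1{10}|u_n(x_k)|\qquad\text{on }g^k(B).
\end{equation}
If (\ref{eq:const}) holds and $|t_{n,k}|<r/2$, then $g^{-k}h_ng^k$ is a symmetry on $B(x,r)$ within $|t_{n,k}|/2$ of the translation by $t_{n,k}$. So by Lemma \ref{lem:translation} there is a $\delta>0$ such that (\ref{eq:const}) fails whenever $0<|t_{n,k}|<\delta$.

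We have $|t_{n,0}|\leq\eps_n$ and $|t_{n,k+1}|\leq C(|t_{n,k}|+\eps_n)$. Let $n$ be large, and suppose that $|t_{n,k}|>\sqrt{\eps_n}$ for some $k$. For the first such $k$ we have $t_{n,k}=O(\sqrt{\eps_n})$. Also $u_n$ varies by only $O(\eps_n|d_k|)$ on $g^k(B)$, so (\ref{eq:const}) holds. This is a contradiction.

We may therefore fix a large $n$ with $|t_{n,k}|\leq\sqrt{\eps_n}<\delta$ for all $k$. Since $d_k\to0$, we have $u_n(p)=0$. Thus $u_n(z)\sim\alpha(z-p)^m$ as $z\to p$, with $\alpha\neq0$ and $m\geq1$, and $t_{n,k}\neq0$ for large $k$.

If $p$ is parabolic for $g$, then $\diam g^k(B)=O(|x_{k+1}-x_k|)=o(|x_k-p|)$, so (\ref{eq:const}) holds for large $k$. This contradiction settles the parabolic case.

If $p$ is attracting for $g$, then the parabolic case, applied to $h_n$, shows that $m=1$. Moreover $\diam g^k(B)\leq Cr|x_k-p|$, with $C$ independent of $r$. So (\ref{eq:const}) again holds for large $k$, provided $r$ was chosen small enough.
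\end{proof}

\subsubsection*{Loops, and the proof of Theorem \ref{thm:loops}}

By Lemma \ref{lem:flexible}, it suffices to show that a flexible disc $D$ contains no loop-free point of $X$. Let $X'$ be a non-empty clopen subset of $X$ contained in a disc $D'\Subset D$, and let $\delta>0$ be small. For large $n$, the symmetry $h=h_n=\id+u$ maps $X'$ into itself and satisfies $|u'|\leq\delta$ on $D'$.

We claim that there are $x\in X'$ and $N\geq1$ with
\begin{equation}\label{eq:return}
u(x)\neq0,\qquad|h^N(x)-x|\leq\delta|u(x)|.
\end{equation}
By Birkhoff's recurrence theorem, $h$ has a recurrent point $p\in X'$. If $p$ is not fixed, take $x=p$. If $p$ is fixed, then $\lambda=h'(p)$ satisfies $|\lambda|=1$ and $\lambda\neq1$, by Lemma \ref{lem:fixed}. Choose $N$ with $|\lambda^N-1|<\delta|\lambda-1|$. Then any $x\in X'\setminus\{p\}$ close enough to $p$ satisfies (\ref{eq:return}).

Now repeat the sequence $x,h(x),\ldots,h^{N-1}(x)$ periodically. For $z\in X'$ we have $|u(h(z))-u(z)|\leq\delta|u(z)|$, so consecutive steps of the orbit have ratio $1+O(\delta)$. By (\ref{eq:return}), both $u(h^{N-1}(x))$ and the closing step $x-h^{N-1}(x)$ equal $u(x)(1+O(\delta))$. We have found an $O(\delta)$-loop in $X'$. As $X'$ and $\delta$ were arbitrary, the theorem follows. \qed

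\subsubsection*{Symmetries close to the identity almost commute}

We need a standard estimate of Cartan type.

\begin{lem}\label{lem:cartan}
Let $F$ be holomorphic on $B(0,1)$, with $|F|\leq1$ and $\sup_{B(0,1/8)}|F|\geq e^{-N}$, where $N\geq1$. Then, for an absolute constant $C$:
\begin{enumerate}
\item there is a set $S$ of at most $CN$ points such that on $B(0,1/4)\setminus S$ we have $F\neq0$ and $|F'/F|\leq CN(1+1/\dist(z,S))$;
\item $|F|\geq e^{-CN}$ on some circle $|z|=\rho$ with $1/8\leq\rho\leq1/5$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $z_1,\ldots,z_m$ be the zeros of $F$ in $|z|\leq1/2$, with multiplicity. Jensen's inequality gives $m=O(N)$. The function $G=F/\prod(z-z_i)$ is bounded by $2^m$, has no zeros in $B(0,1/2)$, and has modulus at least $e^{-N}$ at some point of $|z|\leq1/8$. By Harnack's inequality, $\log|G|$ and $G'/G$ are $O(N)$ on $B(0,1/4)$. This gives the first claim. For the second, apply to $\prod(\rho-|z_i|)$ Chebyshev's bound that a monic polynomial of degree $m$ reaches modulus $(\ell/4)^m$ on every interval of length $\ell$.
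\end{proof}

The commutator of two maps that are $\eps$-close to the identity is typically $\eps^2$-close to it. For symmetries of a Cantor set it is far closer.

\begin{prop}\label{prop:commute}
Let $D$ be a disc meeting $X$, and let $a_n,b_n$ be symmetries on $D$ that move points by at most $\eps_n\to0$. Then there is a disc $D'\Subset D$ such that
\[
\sup_{D'}|a_nb_n-b_na_n|=O(\eps_n^K)\qquad\text{for every }K.
\]
\end{prop}

\begin{proof}
Take a non-empty clopen subset of $X$ inside $D$, and a point of it with least imaginary part. After a translation and a dilation, we may assume that this point is $0$, that $B(0,3)\subseteq D$, and that
\begin{equation}\label{eq:half}
0\in X\cap B(0,3)\subseteq\{\im z\geq0\}.
\end{equation}
We take $D'=B(0,1/8)$.

Suppose that $g$ is a symmetry on $B(0,2|g(0)|)\subseteq B(0,3)$, and that $|g'-1|\leq\theta\leq1/10$ there. By Rouch\'e's theorem $g$ has a zero $z_0$ in this disc, and $|z_0+g(0)|\leq2\theta|g(0)|$. Both $z_0$ and $g(0)$ belong to $X$, so (\ref{eq:half}) gives
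\begin{equation}\label{eq:tangent}
0\leq\im g(0)\leq2\theta|g(0)|.
\end{equation}
This observation is unaffected by the further dilations below.

Assume that the proposition fails. We drop the index $n$ and pass to subsequences freely; asymptotic notation refers to $n\to\infty$. By symmetry we may assume $|b(0)|\leq|a(0)|$. Put
\[
c=a^{-1}b^{-1}ab,\qquad w=c-\id.
\]
On $B(0,1)$ we have $w=O(\eps)$ and $ab-ba=(1+o(1))w$. Hence $\sup_{D'}|w|\geq\eps^K$ for some fixed $K$. In particular $a\neq\id$, so $D$ is flexible and Lemma \ref{lem:fixed} applies. It follows that $a(0)\neq0$, since otherwise $0$ would be a parabolic fixed point of $c$.

\medskip\noindent\emph{Step 1: making $c$ close to a translation.}
Apply Lemma \ref{lem:cartan} to $w$ with $N=K\log(1/\eps)$, and then dilate the plane by $1/|a(0)|\geq1/\eps$. Now $|b(0)|\leq|a(0)|=1$, and on $B(0,1/(4\eps))$ we have
\[
a',b'=1+O(\eps),\qquad|w'/w|\leq CN\bigl(\eps+1/\dist(z,S)\bigr),
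\]
where $S$ has $O(N)$ points.

For $0\leq j\leq\eps^{-1/4}$ we have $a^j(0)=j\,a(0)+O(\eps^{1/2})$. Each point of $S$ lies within $\eps^{-1/5}$ of only $O(\eps^{-1/5})$ of these points. So one of them, say $y=a^j(0)$, is at distance at least $\eps^{-1/5}$ from $S$. It follows that $w(y)\neq0$, and that $w(y+z)=w(y)(1+o(1))$ for bounded $z$. Also $(a^j)'=1+O(\eps^{3/4})$ on bounded sets, and $b(y)-y=O(1)$.

Call a sequence of symmetries $g$ a \emph{near-translation} if $g(0)=O(1)$ and if, on every fixed disc, $g$ is eventually defined and $g'\to1$ uniformly. Near-translations are closed under composition and inversion, and satisfy $g''=o(1)$ on bounded sets.

Replace $b$ and $c$ by $a^{-j}ba^j$ and $a^{-j}ca^j$. Then $a$ and $b$ are near-translations, $ab=bac$, and on bounded sets
\begin{equation}\label{eq:c}
c(z)=z+t(1+o(1)),\qquad c'(z)=1+o(|t|),\qquad\text{where }t=c(0)\neq0.
\end{equation}
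The second estimate follows from the first by Cauchy's inequality. Since $c$ is a commutator of near-translations, $t\to0$. By (\ref{eq:tangent}), $t=\pm|t|(1+o(1))$. By (\ref{eq:c}), $c^k$ is a near-translation whenever $k=O(1/|t|)$.

\medskip\noindent\emph{Step 2: if $g$ is a near-translation and $g(0)=O(|t|)$, then $g'(0)=1+o(|t|)$.}
Suppose not. Then $\sigma=\log g'(0)$ tends to $0$, but along a subsequence $|t|=O(|\sigma|)$. For this step only, dilate the plane by $1/|t|$. Using $g''=o(1)$ and (\ref{eq:c}), we find that in the new coordinate $g(0)=O(1)$, and that on bounded sets
\[
c(z)=z\pm1+o(1),\qquad\log c'=o(|\sigma|),\qquad\log g'=\sigma(1+o(1)).
\]

Let $I=\lfloor1/(20|\sigma|)\rfloor$. We construct symmetries $\gamma_0=\id$ and $\gamma_{i+1}=c^{k_i}g\gamma_i$, with the integers $k_i$ uniformly bounded, such that
\begin{equation}\label{eq:gamma}
|\gamma_i(0)|\leq1,\qquad\log\gamma_i'=i\sigma(1+o(1))\ \text{ on }B(0,R).
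\end{equation}
Here $R$ is any large fixed number, and the $o(1)$ is uniform in $i\leq I$.

Given $\gamma_i$ with $i<I$, the point $g\gamma_i(0)$ is bounded independently of $i$ and $n$. So we can choose a bounded $k_i$, not depending on $R$, with $|\re\gamma_{i+1}(0)|\leq0.6$. By (\ref{eq:gamma}) we have $|\gamma_i'-1|\leq1/10$ on $B(0,R)$, so the images of $B(0,R)$ under $\gamma_i$ and under the subsequent factors of $\gamma_{i+1}$ stay in $B(0,3R)$. The chain rule gives $\log\gamma_{i+1}'=\log\gamma_i'+\sigma(1+o(1))$, with an error that does not depend on $i$. In particular $|\gamma_{i+1}'-1|\leq1/10$ on $B(0,R)$. Now (\ref{eq:tangent}) gives $|\gamma_{i+1}(0)|\leq0.6+|\gamma_{i+1}(0)|/5$, so $|\gamma_{i+1}(0)|\leq1$. This completes the induction.

Along a subsequence, $\gamma_I$ converges locally uniformly to an affine map $\ell(z)=e^\tau z+\beta$ with $|\tau|=1/20$. If $\re\tau\neq0$, then for large $n$ one of $\gamma_I^{\pm1}$ maps a large closed disc about $0$ into its interior. That map has an attracting fixed point, which is the limit of the orbit of $0$ and so lies in $X$. This contradicts Lemma \ref{lem:fixed}. If $\re\tau=0$, then $e^\tau$ is not real. The points $\gamma_Ic^k(0)\in X$ converge to $\ell(\pm k)$, which has negative imaginary part for a suitable fixed integer $k$. This contradicts (\ref{eq:half}).

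\medskip\noindent\emph{Step 3: conclusion.}
We return to the coordinate of Step 1. As $k$ ranges over $|k|\leq C/|t|$, with $C$ large, $\re c^{-k}a(0)$ changes sign in steps of size $|t|(1+o(1))$. Choose $k$ for which its modulus is at most $0.6|t|$, and do the same for $b$. By (\ref{eq:tangent}) we obtain
\[
a=c^k\tilde a,\qquad b=c^l\tilde b,\qquad k,l=O(1/|t|),
\]
where $\tilde a,\tilde b$ are near-translations with $|\tilde a(0)|,|\tilde b(0)|\leq|t|$.

Let $g$ be a near-translation with $|g(0)|\leq2|t|$. By Step 2 and (\ref{eq:c}), for $z=O(|t|)$ we have
\[
g(z)=z+g(0)+o(|t|^2),\qquad c^{\pm1}(z)=z\pm t+o(|t|^2).
\]
Therefore $c^{\mp1}gc^{\pm1}(0)=g(0)+o(|t|^2)$. This estimate is uniform over those maps $g=c^{-i}\tilde ac^i$, $|i|\leq|l|$, for which $|g(0)|\leq2|t|$, because the worst choice of $i$ for each $n$ again defines a near-translation. Induction on $|i|$, adding up $O(1/|t|)$ errors, now gives $c^{-l}\tilde ac^l(0)=\tilde a(0)+o(|t|)$. Hence
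\[
ab(0)=c^{k+l}(c^{-l}\tilde ac^l)\tilde b(0)=c^{k+l}\bigl(\tilde a(0)+\tilde b(0)+o(|t|)\bigr).
\]
The same formula holds for $ba(0)$, so $ab(0)-ba(0)=o(|t|)$. But
\[
ab(0)=ba(t)=ba(0)+t(1+o(1)),
\]
a contradiction.
\end{proof}

\subsubsection*{Entire maps, and the proof of Theorem \ref{thm:entire}}

An affine map of $X$ onto itself is a rotation about the circumcenter of $X$. These rotations form a closed group, which is finite because $X$ contains no circle. So suppose that uncountably many non-affine entire functions map $X$ onto $X$.

By Lemma \ref{lem:baire}, each such $f$ has good rational discs $D_0,D_1$ with $f(D_0)\subseteq D_1$. Uncountably many share the same pair. Among them we find $f$ and $f_n\neq f$ such that
\[
\phi_n=f_n-f\to0\qquad\text{locally uniformly on }\C.
\]
Fix a disc $D\Subset D_0$ meeting $X$. For large $n$, the maps
\[
a_n=(f|_{D_0})^{-1}\circ f_n,\qquad b_n=(f|_{D_0})^{-1}\circ(f|_{D_1})^{-1}\circ f_n\circ f
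\]
are symmetries on $D$. We will show that a subsequence of $a_n$, suitably normalized, converges to a non-zero vector field. Again we drop the index $n$.

\medskip\noindent\emph{An approximate functional equation.}
Suppose that non-zero entire functions $\psi_n$ tend to $0$ locally uniformly. Then for any two fixed discs $B,B'$,
\begin{equation}\label{eq:three}
\log\sup_B|\psi_n|=(1+o(1))\log\sup_{B'}|\psi_n|.
\end{equation}
For concentric discs this follows from Hadamard's three circles theorem, using an arbitrarily large outer circle, on which eventually $|\psi_n|\leq1$. The general case follows by inclusion.

Put
\[
\eps=\max_{|z|\leq1}|\phi|,\qquad P=\phi\circ f,\qquad Q=\phi\cdot(f'\circ f),\qquad J=f'\cdot(f'\circ f).
\]
By (\ref{eq:three}), each of $|\phi|,|P|,|Q|$ has supremum $\eps^{1+o(1)}$ on every fixed disc. The function $J$ has no zeros on $\overline D$, and on $D$ we have
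\[
a=\id+Q/J+O(\eps^{2-o(1)}),\qquad b=\id+P/J+O(\eps^{2-o(1)}).
\]
Taylor's formula and Cauchy's inequalities give, on compact subsets of $D$,
\[
ba-ab=(P'Q-PQ')/J^2+O(\eps^{3-o(1)}).
\]
By Proposition \ref{prop:commute}, $|P'Q-PQ'|\leq\eps^{3-o(1)}$ on some fixed disc. This function is entire and tends to $0$ locally uniformly, so by (\ref{eq:three}) the same bound holds on every fixed disc.

Fix $R>0$. Apply the second part of Lemma \ref{lem:cartan} to $Q(8Rz)/\sup_{B(0,8R)}|Q|$, for which we may take $N=o(\log(1/\eps))$. We obtain a circle about $0$, of radius between $R$ and $2R$, on which $|Q|\geq\eps^{1+o(1)}$. On this circle $|(P/Q)'|\leq\eps^{1-o(1)}$, so $P/Q$ is within $\eps^{1-o(1)}$ of a constant $\lambda=\lambda_n$. By the maximum principle,
\begin{equation}\label{eq:functional}
\bigl|\phi(f(z))-\lambda\,\phi(z)f'(f(z))\bigr|\leq\eps^{2-o(1)}\qquad\text{for }|z|\leq R.
\end{equation}

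\medskip\noindent\emph{Comparison of growth.}
We now choose some radii, independently of $n$. Take $r$ such that $D\subseteq B(0,r)$ and $f'\circ f$ has no zeros on $|z|=r$. Take $r_1>r$ with $r_1\geq\max_{|z|\leq r}|f|$, and put $A=(r_1/r)^2$.

There is an $R\geq r_1$ such that $f(B(0,R))$ contains one of the circles $|z|=AR$ and $|z|=2AR$. Otherwise, for every large $R$, the function $f(Rz)/R$ would omit on the unit disc a value of modulus $A$ and a value of modulus $2A$. Its value at $0$ is bounded, so by Schottky's theorem it would be bounded on $|z|\leq1/2$, uniformly in $R$. Then $f$ would be affine. We use (\ref{eq:functional}) with this $R$.

Write $M(\rho)=\max_{|z|\leq\rho}|\phi|$ and $T=M(r_1)/M(r)\geq1$. The error in (\ref{eq:functional}) is $o(M(r))$. Evaluating (\ref{eq:functional}) at a point of $|z|=r$ where $|\phi|=M(r)$, we get $|\lambda|=O(T)$. By the choice of $R$, and by (\ref{eq:functional}) again,
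\[
M(AR)\leq\max_{|z|\leq R}|\phi\circ f|=O\bigl(T\,M(R)\bigr).
\]
On the other hand, $\log M(\rho)$ is a convex function of $\log\rho$, and $R\geq r_1$. So $M(AR)/M(R)\geq T^2$. It follows that $T=O(1)$.

By Montel's theorem, a subsequence of $\phi_n/M_n(r)$ converges on $B(0,r_1)$ to a holomorphic function $\Phi$, and $\max_{|z|\leq r}|\Phi|=1$. Along this subsequence,
\[
a_n=\id+M_n(r)\bigl(\Phi/f'+o(1)\bigr)\qquad\text{on }D.
\]
Since $X$ has no isolated points, there is an $x\in X\cap D$ with $\Phi(x)\neq0$. On a small fixed disc about $x$, the maps $a_n$ contradict Lemma \ref{lem:translation} with $t=M_n(r)\Phi(x)/f'(x)$. \qed

\subsubsection*{The example, and the proof of Theorem \ref{thm:example}}

We construct entire functions $F_n$, compact sets $E_n$ and maps $g_n$. Start with $F_0(z)=z$ and $E_{-1}=\{|z|\leq1\}$. The inductive hypothesis is that every critical point of $F_n$ is a zero of $F_n$, and that $F_n$ has zeros in $E_{n-1}$ but none on its boundary.

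The first condition says that $F_n/F_n'$ is entire. Let $g_n$ be the time-one map of the vector field
\[
\frac{2\pi i}{q_n}\cdot\frac{F_n}{F_n'}\,\frac{\partial}{\partial z},
\]
where the integer $q_n\geq3$ is so large that $g_n$ is defined on $B(0,4)$ and moves its points by at most $2^{-n-2}$. Then
\begin{equation}\label{eq:rotate}
F_n\circ g_n=e^{2\pi i/q_n}F_n.
\end{equation}
For a small $\rho_n>0$, to be specified, define
\[
E_n=\{z\in E_{n-1}:|F_n(z)|\leq\rho_n\},\qquad F_{n+1}=\exp\bigl(3\pi(F_n/\rho_n)^{q_n}\bigr)-1.
\]
If $\rho_n$ is small, then $E_n$ lies in the interior of $E_{n-1}$ and is a disjoint union of closed topological discs, one about each zero of $F_n$ in $E_{n-1}$. The disc about a zero of multiplicity $m$ carries a conformal coordinate $\zeta$, $|\zeta|\leq1$, in which
\begin{equation}\label{eq:local}
F_n=\rho_n\zeta^m,\qquad g_n(\zeta)=e^{2\pi i/(mq_n)}\zeta.
\end{equation}
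The zeros of $F_{n+1}$ in this disc are the $1+2mq_n$ solutions of $\zeta^{mq_n}\in\{0,\pm2i/3\}$. None of them is on the boundary. A critical point of $F_{n+1}$ is a zero of $F_n$ or of $F_n'$, hence of $F_n$, hence of $F_{n+1}$. So the induction continues.

The number $N_{n+1}$ of zeros of $F_{n+1}$ in $E_n$ does not depend on $\rho_n$. We may therefore also require that the components of $E_n$ have diameter at most $r_n=N_{n+1}^{-(n+1)}$. Put
\[
X=\bigcap_nE_n.
\]
Each component of $E_n$ contains several components of $E_{n+1}$, and $r_n$ decreases to $0$, so $X$ is a Cantor set. For $r_{n+1}\leq r<r_n$, the components of $E_{n+1}$ cover $X$ by $N_{n+1}\leq r^{-1/(n+1)}$ sets of diameter at most $r$. Hence $X$ has upper box dimension zero. A zero of $F_n$ is a zero of every later $F_k$, so the zeros of $F_n$ in $E_{n-1}$ belong to $X$.

By (\ref{eq:local}), $g_n$ maps each component of $E_n$ onto itself. By (\ref{eq:rotate}), $F_k\circ g_n=F_k$ for all $k>n$. It follows inductively that $g_n(E_k)=E_k$ for all $k\geq n$, and so $g_n(X)=X$.

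For $\omega\in\{0,1\}^{\mathbb N}$, put
\[
G_\omega=\lim_{n\to\infty}g_n^{\omega_n}\circ\cdots\circ g_0^{\omega_0}.
\]
The limit is uniform on $B(0,3)$, and $|G_\omega-\id|\leq1/2$ there. Thus $|G_\omega'-1|\leq1/2$ on $B(0,2)$, so $G_\omega$ is univalent on that disc. As a uniform limit of maps of the compact set $X$ onto itself, it satisfies $G_\omega(X)=X$.

It remains to see that these maps are distinct. Suppose $\omega$ and $\omega'$ first differ at the index $n$. Let $y\in E_n$ be a zero of $F_{n+1}$ that is not a zero of $F_n$. By (\ref{eq:local}), $y$ and $g_n(y)$ are distinct zeros of $F_{n+1}$, so they lie in different components of $E_{n+1}$. No $g_k$ with $k>n$ moves a point of $X$ out of its component of $E_{n+1}$. Hence $G_\omega$ and $G_{\omega'}$ differ at the point of $X$ that their common initial factor sends to $y$. \qed

\begin{proof}[Proof of Corollary \ref{cor:Rd}]
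Take $Z=X\times C^{d-2}$, with $X$ as above and $C\subseteq\R$ any Cantor set, and use the maps $G_\omega\times\id$.

Let $x\in X$ be a zero of $F_n$. The set of limits of $(x'-x)/|x'-x|$, as $x'\to x$ in $X$, is non-empty. By (\ref{eq:local}) it is invariant under a rotation through an angle in $(0,\pi)$, so it spans the plane. Consequently, at each point of $\{x\}\times C^{d-2}$ the limiting secant directions of $Z$ span $\R^d$. Such points are dense in $Z$, and none of them has a neighborhood in $Z$ contained in a $C^1$ submanifold of lower dimension.
\end{proof}

\subsubsection*{Remarks}

Lemmas \ref{lem:flexible} and \ref{lem:fixed} give a second criterion: $\End^\omega(X,Y)$ is at most countable whenever attracting or parabolic fixed points of symmetries are dense in $X$. For attracting points this is the setting of \cite{Le2}.

In the proof of Theorem \ref{thm:entire}, the assumption that the maps are entire was used in (\ref{eq:three}) and in the choice of $R$. The assumption $Y=X$ was used to conjugate by $f$, which produced the second symmetry $b_n$.

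\section{Problems}

The last remark leaves one case undecided.

\begin{problem}
Given Cantor sets $X,Y\subseteq\C$, are there at most countably many entire functions with $f(X)=Y$?
\end{problem}

By Theorem \ref{thm:loops}, both sets in a counterexample would have to contain $\eps$-loops for every $\eps$.

The maps $g_n$ of our example commute with one another, and Proposition \ref{prop:commute} suggests that this is forced.

\begin{problem}
Let $X\subseteq\C$ be a Cantor set and $D$ a disc meeting it. Must two symmetries on $D$ commute if they are sufficiently close to the identity?
\end{problem}

Finally, Corollary \ref{cor:Rd} shows that non-degeneracy alone is not enough in higher dimensions, but the set constructed there is full of loops.

\begin{problem}
Let $Z\subseteq\R^d$ be a Cantor set that contains no $\eps$-loop for some $\eps>0$, and no open piece of which lies in an analytic submanifold of lower dimension. Does $Z$ have only countably many real-analytic onto self-maps?
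\end{problem}

\end{document}
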